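\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\px}{\partial_x}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tD}{\tilde\Delta}

\title{\textbf{Sharp well-posedness for higher-order nonlinear dispersive equations with large data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider real and complex solutions of
\[
\partial_tu+\px^{2j+1}u=\sum_{k+l\le 2j}a_{k,l}\,\px^ku\,\px^lu,\qquad x,t\in\R .
\]
We prove local well-posedness for data of any size in $H^s(\R)$, $s\ge j$, under a condition on their integrals over long intervals which is read off from the coefficients. A bounded primitive always suffices, and the index $j$ is optimal for generic coefficients. For $s>j$ and every choice of coefficients, we find all the spaces $H^s(\R)\cap L^2(|x|^{2r}dx)$, $r\ge0$, in which the problem is well posed. The method applies to general polynomial nonlinearities. In particular, the non-integrable versions of the KdV hierarchy are locally well posed in the energy space $H^j(\R)$.
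\end{abstract}

\section{Introduction}

Our subject is the initial value problem (IVP)
\begin{equation}\label{quad}
\partial_tu+\px^{2j+1}u=\sum_{k+l\le 2j}a_{k,l}\,\px^ku\,\px^lu,\qquad u(0)=\phi,
\end{equation}
on the line, where $j\ge1$ and both $u$ and the constants $a_{k,l}$ may be real or complex. It belongs to the family
\begin{equation}\label{gen}
\partial_tu+\px^{2j+1}u=P(u,\px u,\dots,\px^{2j}u),\qquad u(0)=\phi,
\end{equation}
in which $P$ is a polynomial vanishing to second order at the origin.

Kenig, Ponce and Vega \cite{KPV3} solved \eqref{gen} locally for data with many derivatives and strong polynomial decay. Pilod \cite{Pi} solved \eqref{quad} for small data in $\mathcal B_2^{2j+1/4,1}\cap\mathcal B_2^{1/4,1}(x^2dx)$, and in $H^s\cap\mathcal B_2^{s-2j,2}(x^2dx)$ with $s>2j+1/4$. He also showed that a term $u\px^lu$ with $l>j$ prevents the flow from being $C^2$ on any $H^s$.

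Much of the later progress concerns $j=1$. Harrop-Griffiths \cite{HG1,HG2} treated large data in translation invariant spaces, and in $H^s$, $s>9/2$, for every $P$ without the term $uu_{xx}$. Hirayama, Kinoshita and Okamoto \cite{HKO} solved $u_t+u_{xxx}=c_1uu_{xx}+c_2u_x^2$ for real data in $H^1$ with bounded primitive, and showed that the flow is not twice differentiable below $H^1$. This is the result closest to ours. For cubic terms see \cite{CCW}. When $j\ge2$, Kenig and Pilod \cite{KP2} proved well-posedness in $H^s$, $s>4j-9/2$, for the equations of the KdV hierarchy with arbitrary real coefficients. The energy space $H^j$ was reached for $j=2$ in \cite{GKK,KP1}. Fourier--Lebesgue data are treated in \cite{Gr}, and the integrable equations can be solved at much lower regularity \cite{BKV,KKL}.

Here we remove the smallness assumption of \cite{Pi} for all $j$, and we lower the regularity from $2j+1/4$ to $j$. The weight is replaced by a bound
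\begin{equation}\label{miz}
\Big|\int_I\phi\,dx\Big|\le C|I|^{1-\ell/2j}\qquad\text{for all intervals with }|I|\ge1,
\end{equation}
where $\ell\in[j,2j]$ is determined by the terms $u\px^lu$ of the equation. For real solutions only the even $l$ count. This gives well-posedness in $H^j(\R)$ for the equations of \cite{KP2}. The whole family \eqref{gen} is covered when $s>(10j+1)/4$.

We also prove that these results are sharp. The exponent in \eqref{miz} cannot be increased for any equation with $\ell>j$, and the index $j$ cannot be lowered for generic coefficients. In both cases the flow fails to be continuous. Conditions like \eqref{miz} are known for linear equations of order three and four, see Mizuhara \cite{Mi} and Tarama \cite{Ta}. Nonlinear ill-posedness caused by this Mizohata mechanism is studied in \cite{JO}, and a sharp criterion for Schr\"odinger equations is given in \cite{KO}.

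In the proof we split the solution into three parts. The first is the free evolution of the low frequencies of $\phi$. We put it in the linear operator, in the spirit of \cite{BT,HG1}, and treat it by a gauge transformation and Kato's multiplier argument \cite{Ka}. Gauges were used for such problems in \cite{KPV3,Oz,HKO}, and data with bounded primitive go back to Ozawa \cite{Oz}. The second part is the low frequency Duhamel term. It lies in $L^1_xL^\infty_T$ whatever the decay of $\phi$, so it can be treated as in \cite{Pi}. The third part contains the high frequencies, whose quadratic interactions we remove by a normal form \cite{Sh}. A gauge and a normal form are also combined in \cite{AL}, for a different equation.

Section 2 contains the definitions and the statements. The linear theory is developed in Section 3 and applied in Section 4. Section 5 is devoted to the counterexamples.

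\section{Statements of the results}

\noindent\textbf{1. Notation.}
We write $L=\partial_t+\px^{2j+1}$, $U(t)=e^{-t\px^{2j+1}}$, $\jx=(1+x^2)^{1/2}$, and $P(u)$ for the right-hand side of \eqref{gen}. The coefficients of $P$ and the data take values in $\K$, which is $\R$ or $\C$. The case $\K=\C$ applies to real equations too. Mixed norms are taken over $\R\times[-T,T]$, with $T\le1$.

Let $c_l$ be the coefficient of $u\px^lu$ in $P$ (doubled if $l=0$), and set
\[
\ell_\C=\max\big(\{j\}\cup\{l:c_l\ne0\}\big),\qquad
\ell_\R=\max\big(\{j\}\cup\{l\text{ even}:c_l\ne0\}\big).
\]
Let $d\ge0$ be the least number such that, for every $n$, any $n$ factors of a monomial of $P$ carry together at most $2j+(n-1)d$ derivatives. Then $d\le2j$, and $d=0$ for \eqref{quad}. We fix $\sigma$ with
\begin{equation}\label{sig}
\sigma\ge j+\frac d2,\qquad \sigma>d+\kappa_\K,\qquad\text{where}\quad
\kappa_\C=\frac{2j+1}4,\quad\kappa_\R=\frac{3j}4 .
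\end{equation}
If $d=0$ we may take $\sigma=j$. We also fix $\kappa>\kappa_\K$ and $\delta\in(0,1]$ with $d+\kappa+\delta\le\sigma$.

\medskip
\noindent\textbf{2. Littlewood--Paley multipliers.}
The letters $K,M,N$ denote dyadic numbers $\ge1$. Let $\chi$ be smooth, real and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $S_N$ have symbol $\chi(\xi/N)$. Put $\Delta_1=S_1$, $\Delta_N=S_N-S_{N/2}$, $u_N=\Delta_Nu$ and $\tD_N=\sum_{N/8\le M\le8N}\Delta_M$. The symbols of $\Delta_N$ and $\tD_N$ are $\psi_N$ and $\tilde\psi_N$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$.

Let $k_N(x)=N\langle Nx\rangle^{-A}$, where $A$ is as large as needed and may change from line to line. If a symbol $g(t,x,\xi)$ vanishes for $|\xi|\ge16N$ and $|\partial_\xi^ng|\lesssim_n\varrho(x)N^{-n}$ for all $n$, integration by parts in its kernel gives
\begin{equation}\label{ker}
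|g(t,x,D)v|\lesssim\varrho\cdot(k_N*|v|).
\end{equation}
In particular Bernstein's inequalities hold in all the mixed and weighted norms below.

\medskip
\noindent\textbf{3. Function spaces.}
For $j\le\ell\le2j$ and $r,m\ge0$ we define spaces $Z^s_\ell$ and $W^{s,m,r}$ by
\begin{gather*}
[f]_\ell=\sup_{|I|\ge1}|I|^{\ell/2j-1}\Big|\int_If\Big|,\qquad
\|f\|_{Z^s_\ell}=\|f\|_{H^s}+[f]_\ell,\\
\|f\|_{W^{s,m,r}}=\|f\|_{H^s}+\|\jx^rf\|_{H^m}.
\end{gather*}
Thus $Z^s_{2j}$ consists of the $H^s$ functions with bounded primitive. By the Cauchy--Schwarz inequality, $Z^s_j=H^s$ for $s\ge0$, and $W^{s,m,r}\subset Z^s_\ell$ if
\begin{equation}\label{decay}
r\ge\frac{\ell-j}{2j},\qquad\text{with strict inequality when }\ell=2j .
\end{equation}

A \emph{weight} is a family $\omega=(\omega_N)$ of positive smooth functions such that, for some $r$,
\begin{equation}\label{w1}
\omega_{2N}\sim\omega_N,\qquad|\px^n\omega_N|\lesssim_nN^{-2jn}\omega_N,\qquad
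\omega_N(x)\lesssim\langle x-x'\rangle^r\omega_N(x').
\end{equation}
It is \emph{increasing} if moreover $\omega_N\ge N^\sigma$ and $\omega_M\lesssim(M/N)^{d/2}\omega_N$ for $M\le N$. For $s\ge\sigma$ and $m\ge d/2$, the weight
\begin{equation}\label{wex}
\omega_N=N^\sigma+\theta\big(N^s+N^m(N^{4j}+x^2)^{r/2}\big),\qquad0\le\theta\le1,
\end{equation}
is increasing, with constants independent of $\theta$. We set
\begin{align*}
\|v\|_{X_N}&=\|v\|_{L^\infty_TL^2_x}+N^j\|v\|_{L^\infty_xL^2_T}+N^{-\kappa}\|v\|_{L^2_xL^\infty_T},\\
\|f\|_{Y_N}&=\inf_{f=f_1+f_2+f_3}\Big(\|f_1\|_{L^1_TL^2_x}+N^{-j}\|f_2\|_{L^1_xL^2_T}+N^\kappa\|f_3\|_{L^2_xL^1_T}\Big),
\end{align*}
so that $\iint|fv|\le\|f\|_{Y_N}\|v\|_{X_N}$. Finally, let
\begin{gather*}
\|f\|^2_{H^\omega}=\sum_N\|\omega_Nf_N\|_{L^2}^2,\qquad
\|f\|^2_{Y^\omega}=\sum_N\|\omega_Nf_N\|_{Y_N}^2,\\
\|u\|_{X^\omega}^2=\sum_N\Big(\|\omega_Nu_N\|_{L^\infty_TL^2_x}+N^j\|\omega_Nu_N\|_{L^\infty_xL^2_T}+N^{\sigma-\kappa}\|u_N\|_{L^2_xL^\infty_T}\Big)^2 .
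\end{gather*}
Elements of $X^\omega=X^\omega_T$ are required to lie in $C([-T,T];H^\omega)$. For $\omega_N=N^s$ we write $X^s$ and $Y^s$. For the weight \eqref{wex} with $s\ge m+2jr$, we have
\[
\|f\|_{H^\omega}\sim\|f\|_{H^\sigma}+\theta\|f\|_{W^{s,m,r}},
\]
because $\sum_NN^{2m}\|\jx^rf_N\|_{L^2}^2\sim\|\jx^rf\|^2_{H^m}$ (see \cite[\S4.2]{ET}).

\medskip
\noindent\textbf{4. The results.}

\begin{theo}\label{T1}
Let $\ell_\K\le\ell\le2j$, let $\sigma$ satisfy \eqref{sig}, and let $s\ge\sigma$. For every $R>0$ there are $T,C>0$ with the following property. For each $\phi\in Z^s_\ell$ with $\|\phi\|_{Z^\sigma_\ell}<R$, the IVP \eqref{gen} has a unique solution $u\in X^\sigma_T$. It belongs to $C([-T,T];Z^s_\ell)$ and
\begin{equation}\label{bounds}
\|u\|_{X^\sigma}+\sup_{|t|\le T}[u(t)-\phi]_\ell\le C\|\phi\|_{H^\sigma},\qquad\|u\|_{X^s}\le C\|\phi\|_{H^s}.
\end{equation}
The flow map is continuous from this open subset of $Z^s_\ell$ to $C([-T,T];Z^s_\ell)$. It is holomorphic if $\K=\C$.
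\end{theo}

\begin{theo}\label{T2}
Suppose in addition that $r\ge0$, $m\ge d/2$ and $s\ge m+2jr$. Then Theorem \ref{T1} holds with $Z^s_\ell\cap W^{s,m,r}$ in place of $Z^s_\ell$, and $\|u(t)\|_{W^{s,m,r}}\le C\|\phi\|_{W^{s,m,r}}$. Under \eqref{decay}, the IVP \eqref{gen} is therefore locally well posed in $W^{s,m,r}$.
\end{theo}

The Sobolev-type space of \cite{Pi} is $W^{s,s-2j,1}$, and the Besov space of \cite{Pi} is contained in $W^{2j+1/4,1/4,1}$. Theorem \ref{T2} applies to all such data.

By iteration, Schwartz data give Schwartz solutions for as long as the $Z^\sigma_\ell$ norm stays bounded. Every solution in $C([-T,T];H^{\sigma+2j+1})$ lies in $X^\sigma_T$, by the equation and Bernstein's inequality. So there is only one notion of solution for Schwartz data, and we state the negative results for these.

\begin{theo}\label{T3}
Let $\ell=\ell_\K>j$ and $s>\sigma$, and suppose that $r\ge0$ violates \eqref{decay}. For every $t\in(0,1]$ there are Schwartz data $\phi_n$, whose solutions $u_n$ exist on $[-1,1]$, such that
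\[
\|\jx^r\phi_n\|_{H^s}\to0\qquad\text{and}\qquad\|u_n(t)\|_{H^s}\to\infty .
\]
In particular there is norm inflation in $Z^s_{\ell'}$ for $j\le\ell'<\ell_\K$.
\end{theo}

\begin{theo}\label{T4}
Let $t>0$ be small enough.
\begin{enumerate}
\item[(a)] Suppose that $\mu=\sum_{k+l=2j}(-1)^ka_{k,l}\ne0$ and $s<j$. There are real Schwartz data $\phi_n\to0$ in $Z^s_{2j}$ whose solutions of \eqref{quad} satisfy $\liminf\,[u_n(t)]_{2j}>0$.
\item[(b)] Suppose that $r>1/2$ and $s<2jr$. There are real Schwartz data $\phi_n\to0$ in $W^{s,0,r}$ whose solutions of \eqref{quad} satisfy $\liminf\|\jx^ru_n(t)\|_{L^2}>0$.
\item[(c)] If $P=(\px^{2j}u)^3$ and $s<(10j+1)/4$, the flow at time $t$ has no extension to $H^s$ which is $C^3$ at the origin.
\end{enumerate}
\end{theo}

The next two statements follow at once from these theorems.

\begin{coro}
The IVP \eqref{quad} is locally well posed in $Z^s_{2j}$ for all $s\ge j$ and all coefficients, with analytic flow. If $\mu\ne0$, it is not well posed there for any $s<j$. For $s>j$ and $r\ge0$, it is locally well posed in $H^s\cap L^2(|x|^{2r}dx)$ if and only if $r\le s/2j$ and \eqref{decay} holds with $\ell=\ell_\K$. When $c_{2j}\neq0$ this range is $1/2<r\le s/2j$.
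\end{coro}

\begin{coro}
Suppose that each monomial of $P$ has at most $2j$ derivatives in total. If $\ell_\K=j$, then \eqref{gen} is locally well posed in $H^s$ for all $s\ge j$. If $\ell_\K>j$, it is ill posed in $H^s$ for all $s>j$.
\end{coro}

The equations of \cite{KP2} have $\ell_\R=j$, since their quadratic terms carry exactly $2j-1$ derivatives.

\begin{rema}
For an arbitrary $P$, Theorem \ref{T1} applies with $\K=\C$ as soon as $s>(10j+1)/4$. We do not decide this endpoint. Nor do we determine the best $s$ for special coefficients, or prove uniqueness in the whole of $C([-T,T];Z^\sigma_\ell)$.
\end{rema}

\section{Linear estimates}

\noindent\textbf{1. The free and the inhomogeneous evolutions.}

\begin{lemm}[\cite{KPV1,KPV2}]\label{free}
If $N\ge16$ and $N^{-2j-1}\le\tau\le1$, then
\[
\|U(t)\tD_N\phi\|_{L^\infty_xL^2_t}\lesssim N^{-j}\|\phi\|_{L^2},\qquad
\|U(t)\tD_N\phi\|_{L^2_xL^\infty_\tau}\lesssim(N^{2j+1}\tau)^{1/4}\|\phi\|_{L^2}.
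\]
\end{lemm}

\begin{proof}
The first bound is Plancherel's theorem in $t$. For $|t|\le2\tau$, the kernel of $U(t)\tD_N^2$ is $O((N/|x|)^{1/2})$ when $|x|\sim N^{2j}|t|$, by van der Corput's lemma, and it is $O(k_N)$ elsewhere. Its $L^1_xL^\infty_{2\tau}$ norm is thus $O((N^{2j+1}\tau)^{1/2})$. The second bound follows by the $TT^*$ argument.
\end{proof}

We record two properties of $Y_N$. For disjoint time intervals $J$,
\begin{equation}\label{sq}
\sum_J\|1_Jf\|_{Y_N}^2\lesssim\|f\|_{Y_N}^2,
\end{equation}
and for a single short interval,
\begin{equation}\label{short}
\|k_N*|1_Jf|\,\|_{L^2_xL^1_T}\lesssim\|1_Jf\|_{Y_N}\qquad\text{if }|J|\le2N^{-2j-1}.
\end{equation}
Both are checked on the three components of $Y_N$ with the inequalities of Minkowski and Young. For the second component in \eqref{short}, use $\|k_N\|_{L^2}|J|^{1/2}\lesssim N^{-j}$.

\begin{lemm}\label{max}
Let $N,\tau$ be as in Lemma \ref{free}. Let $v\in C^1([-T,T];H^\infty)$ have spectrum in $\{N/4\le|\xi|\le4N\}$, and let $I$ be a time interval with $|I|\le\tau$. Then
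\[
\|1_Iv\|_{L^2_xL^\infty_T}\lesssim(N^{2j+1}\tau)^{1/4}\log N\,\big(\|v\|_{L^\infty_TL^2_x}+\|1_ILv\|_{Y_N}\big).
\]
\end{lemm}

\begin{proof}
We use the Rademacher--Menshov decomposition. Put $\phi_J=\int_JU(-t)Lv\,dt$. Lemma \ref{free} and duality give $\|\phi_J\|_{L^2}\lesssim\|1_JLv\|_{Y_N}$. Bisect $I$ until the pieces have length at most $N^{-2j-1}$, which takes $O(\log N)$ generations. Let $t_0$ be the left endpoint of $I$. Each $[t_0,t]\subset I$ is made of at most one interval $J$ of each generation and a part of one interval $J'$ of the last generation. The kernel of $U(t)\tD_N$ is $O(k_N)$ for $|t|\le N^{-2j-1}$. Hence Duhamel's formula gives
\[
|v(t)|\lesssim|U(t-t_0)v(t_0)|+\sum_{\rm generations}\Big(\sum_J|U(t)\phi_J|^2\Big)^{1/2}+\Big(\sum_{J'}\|k_N*|1_{J'}Lv|\,\|_{L^1_T}^2\Big)^{1/2}.
\]
Now apply Lemma \ref{free}, \eqref{short} and \eqref{sq}.
\end{proof}

\noindent\textbf{2. The linearized operator at a fixed frequency.}
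Let $\|\phi\|_{Z^\sigma_\ell}\le R$, fix $K$, and put
\[
w=U(t)S_K\phi,\qquad\Pi=1-S_K .
\]
Constants $C_R$ may depend on $R$ and on the constants of the weight. Constants $C_K$ may also depend on $K$. Neither depends on $N$ or $T$.

The kernel of $U(t)S_K$ is a Schwartz function, uniformly for $|t|\le1$. Hence
\begin{equation}\label{back}
\|\partial_t^a\px^bw\|_{L^2_xL^\infty_T\cap L^\infty_{x,T}}\le C_K,\qquad[w(t)-w(t')]_\ell\le C_K|t-t'|\,\|\phi\|_{L^2},
\end{equation}
where the second bound uses $\partial_tw=-\px(\px^{2j}w)$. Also $[S_K\phi]_\ell\lesssim[\phi]_\ell$. So if $T$ is small in terms of $K$ and $R$,
\begin{equation}\label{prim}
\Big|\int_Iw(t)\,dx\Big|\le C_R\max(1,|I|)^{1-\ell/2j}\qquad\text{for all intervals }I .
\end{equation}
The linearization of $P$ at $w$ is
\begin{equation}\label{lin}
\cP=\sum_{l=0}^{2j}b_l\px^l,\qquad b_l=c_lw+\px\beta_l+\gamma_l .
\end{equation}
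Here $\beta_l$ is linear in $w$ and its derivatives, and $\gamma_l$ is at least quadratic. In a monomial containing $\px^{2j}u$, each other factor has at most $d$ derivatives. Since $\sigma>d+1/2$, we get a bound independent of $K$:
\begin{equation}\label{top}
\|\beta_{2j}\|_{L^\infty_{x,T}}+\|\gamma_{2j}\|_{L^\infty_TL^1_x}\le C_R .
\end{equation}
We define an operator $\cA$ and a polynomial $q$ by
\[
\begin{array}{lll}
\cA=0,& q(\xi)=\sum_lc_l(i\xi)^l,&\text{if }\K=\C,\\[3pt]
\cA v=\frac12\sum_{l\ \rm odd}c_l\big(w\px^lv+\px^l(wv)\big),\quad& q(\xi)=\sum_{l\ \rm even}c_l(i\xi)^l,\quad&\text{if }\K=\R .
\end{array}
\]
In both cases $\cA$ is skew-symmetric of order at most $2j-1$, and $\deg q\le\ell$.

\begin{prop}\label{P1}
Let $N\ge C_K$, and let $v\in C^1([-T,T];H^\infty)$ have spectrum in $\{N/4\le|\xi|\le4N\}$. Then, with a constant independent of $K$ and $R$,
\[
\|v\|_{X_N}\lesssim\|v(0)\|_{L^2}+\|(L-\cA)v\|_{Y_N}.
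\]
\end{prop}

\begin{proof}
Put $f=(L-\cA)v$, $\Lambda=\|v(0)\|_{L^2}^2+\|f\|_{Y_N}\|v\|_{X_N}$ and $\Theta=N^j\|v\|_{L^\infty_xL^2_T}$. Skew-symmetry gives $\|v\|^2_{L^\infty_TL^2_x}\lesssim\Lambda$.

Let $\varphi(x)=\arctan(\epsilon N(x-x_0))$ with $0<\epsilon<1$. Integration by parts gives
\[
\frac d{dt}\int\varphi|v|^2=\sum_{n=0}^j\alpha_n\int\varphi^{(2j+1-2n)}|\px^nv|^2+\int\bar v\,[\varphi,\cA]v+2\,\mathrm{Re}\int\varphi\bar vf,
\]
with constants $\alpha_n$ and $|\alpha_j|=2j+1$. We have $\|\varphi^{(n)}\|_{L^1}\lesssim(\epsilon N)^{n-1}$ for $n\ge1$, and $\|\px^nv\|_{L^\infty_xL^2_T}\lesssim N^{n-j}\Theta$. The commutator is a sum of terms $O(C_K)\varphi^{(n)}\px^{n'}$ with $n\ge1$ and $n+n'\le2j-1$. Therefore
\[
\iint\varphi'|\px^jv|^2\lesssim\Lambda+(\epsilon^2+C_KN^{-2})\Theta^2 .
\]
On the other hand $|v|\lesssim N^{-j}k_N*|\px^jv|$ and $k_N(x-x_0)\le\epsilon^{-1}\varphi'(x)$. Taking the supremum over $x_0$, we obtain
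\[
\Theta^2\lesssim\epsilon^{-1}\Lambda+(\epsilon+C_K\epsilon^{-1}N^{-2})\Theta^2 .
\]
So $\Theta^2\lesssim\Lambda$ for a small fixed $\epsilon$ and large $N$.

Take $\tau=1$ if $\K=\C$ and $\tau=N^{1-j}$ if $\K=\R$. Divide $[-T,T]$ into $O(1/\tau)$ intervals of length at most $\tau$. On each we apply Lemma \ref{max} with $Lv=f+\cA v$, and we sum the squares using \eqref{sq}. Since $\|\cA v\|_{L^2_{x,T}}\le C_KN^{j-1}\Theta$ by \eqref{back},
\begin{align*}
\|v\|_{L^2_xL^\infty_T}&\lesssim(N^{2j+1}\tau)^{1/4}\log N\,\big(\tau^{-1/2}\Lambda^{1/2}+\|f\|_{Y_N}+\tau^{1/2}\|\cA v\|_{L^2_{x,T}}\big)\\
&\le C_KN^{\kappa_\K}\log N\,\big(\Lambda^{1/2}+\|f\|_{Y_N}\big).
\end{align*}
As $\kappa>\kappa_\K$, we find $\|v\|_{X_N}\lesssim\Lambda^{1/2}+\|f\|_{Y_N}$ for large $N$. The claim follows.
\end{proof}

\noindent\textbf{3. The full linearized equation.}

\begin{prop}\label{P2}
Let $\omega$ be an increasing weight, and let $T$ be small in terms of $K$, $R$ and the constants of $\omega$. For $v_0\in H^\omega$ and $f\in Y^\omega$, the problem
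\[
(L-\Pi\cP)v=f,\qquad v(0)=v_0,
\]
has a solution $v=V_\phi(v_0,f)$, unique in $\bigcup_kL^\infty_TH^{-k}$, and
\[
\|v\|_{X^\omega}\le C_R\big(\|v_0\|_{H^\omega}+\|f\|_{Y^\omega}\big).
\]
For fixed $v_0$ and $f$, the map $\phi\mapsto v\in X^\omega$ is continuous on the open ball of radius $R$ in $Z^\sigma_\ell$. It is holomorphic if $\K=\C$. The same holds for $T=1$, with $C_K$ in place of $C_R$.
\end{prop}

\begin{proof}
Let first $\omega$ be any weight with $\sup_x\omega_N$ bounded by a multiple of a power of $N$. Let $v\in C^1([-T,T];H^\infty)$ and $f=(L-\cP)v$. In Steps 1 to 3 we prove that
\begin{equation}\label{apriori}
\Big(\sum_N\|\omega_Nv_N\|_{X_N}^2\Big)^{1/2}\le C_R\big(\|v(0)\|_{H^\omega}+\|f\|_{Y^\omega}\big).
\end{equation}

\emph{Step 1: the gauge.} Fix a large $N$, and consider symbols on $|\xi|\sim N$. We write $g\in\Sigma^\nu_0$ if for all $a,b,n$
\[
|\partial_t^a\px^b\partial_\xi^ng|\le\varrho(x)N^{\nu-n}\qquad\text{with }\|\varrho\|_{L^\infty}\le C_K .
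\]
We write $g\in\Sigma_1^\nu$ if also $\|\varrho\|_{L^2}\le C_K$, and $g\in\Sigma_2^\nu$ if also $\|\varrho\|_{L^1}\le C_K$. Thus $\Sigma_1^\nu\Sigma_1^{\nu'}\subset\Sigma_2^{\nu+\nu'}$. Let
\[
\cN=\Sigma_2^{2j-1}+\Sigma_1^j+\Sigma_0^0 .
\]
We use \eqref{ker}, and estimate the first class in $L^1_xL^2_T$ and the other two in $L^2_{x,T}$. For $e\in\omega_N\cN$ supported in $\operatorname{supp}\psi_N$, this gives
\begin{equation}\label{negl}
\|e(t,x,D)v\|_{Y_N}\le C_K(N^{-1}+T^{1/2})\|\omega_N\tD_Nv\|_{X_N}.
\end{equation}
Let $a$ and $b$ be the symbols of $\cA$ and $\cP$, and define
\[
Eg=\partial_tg+\sum_{n=1}^{2j+1}\binom{2j+1}n(i\xi)^{2j+1-n}\px^ng+\sum_{n=0}^{2j}\frac{(-i)^n}{n!}\big(\partial_\xi^ng\,\px^nb-\partial_\xi^na\,\px^ng\big).
\]
We look for $g$ with $Eg\in\omega_N\cN$. Put
\[
w^\flat(x)=N^{-2j}\int_{x-N^{2j}}^xw,\qquad h(x)=N^{-2j}\int_0^{N^{2j}}\Big(\int_{x-x'}^xw\Big)dx' .
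\]
Then $\px h=w-w^\flat$ and $\partial_th=-\px^{2j}(w-w^\flat)$. By \eqref{prim}, $|h|\le C_RN^{2j-\ell}$ and $|w^\flat|\le C_RN^{-\ell}$. The derivatives of $w^\flat$ are $O(C_KN^{-2j})$, so $qw^\flat\in\Sigma_0^0$. Define
\[
\Phi=\frac1{2j+1}\Big(\frac{q(\xi)}{(i\xi)^{2j}}\,h+\beta_{2j}+\int_{-\infty}^x\gamma_{2j}\Big).
\]
By \eqref{back} and \eqref{top} we have $\Phi\in\Sigma_0^0$, $\px\Phi\in\Sigma_1^0$ and $|\partial_\xi^n\Phi|\le C_RN^{-n}$. By \eqref{lin},
\begin{equation}\label{cancel}
b-a-(2j+1)(i\xi)^{2j}\px\Phi\in qw^\flat+\px\Sigma_1^{2j-1}+\Sigma_2^{2j-1}.
\end{equation}

Let $g_0=\psi_Ne^{-\Phi}$, so that $\px g_0\in\Sigma_1^0$. We claim that
\begin{equation}\label{g0}
Eg_0\in\px\Sigma_1^{2j-1}+\cN .
\end{equation}
First, $\partial_tg_0\in\Sigma_0^0$. The first terms of the two sums add up to $g_0$ times the left-hand side of \eqref{cancel}. They have the required form because $g_0\px e=\px(g_0e)-e\,\px g_0$, and the last product is in $\Sigma_2^{2j-1}$ if $e\in\Sigma_1^{2j-1}$. The same identity handles $\partial_\xi^ng_0\,\px^nb$ for $n\ge1$. The terms $\partial_\xi^na\,\px^ng_0$ with $n\ge1$ are in $\Sigma_2^{2j-1}$. The terms $n\ge2$ of the first sum are in $\px\Sigma_1^{2j-1}$. This proves \eqref{g0}.

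If $e\in\Sigma_1^\nu$ with $\nu\le2j-1$, the definition of $E$ shows that
\[
E\Big(\frac{e}{(2j+1)(i\xi)^{2j}}\Big)\in\px e+\px\Sigma_1^{\nu-1}+\cN .
\]
Since $\px\Sigma_1^j\subset\cN$, after $j-1$ such corrections we obtain $g_1\in\Sigma_1^{-1}$, supported in $\operatorname{supp}\psi_N$, with $E(g_0+g_1)\in\cN$. Finally let
\[
g=S_{N/8}\big(\omega_N(g_0+g_1)\big),\qquad G=g(t,x,D),
\]
where $S_{N/8}$ acts in $x$. A derivative falling on $\omega_N$ gains $N^{-2j}$. The truncation changes the symbol by an element of $\omega_N\Sigma_0^{-A}$. Hence $Eg\in\omega_N\cN$. Moreover $|\partial_\xi^ng|\le C_R\,\omega_NN^{-n}$ for $n\le A$ and $N\ge C_K$, and $Gv$ has spectrum in $\{N/4\le|\xi|\le4N\}$.

\emph{Step 2: high frequencies.} The $b_l$ have spectrum in $\{|\xi|\lesssim K\}$, so $G\cP v=G\cP\tD_Nv$. In the kernel of this operator we expand $b_l(x')$ at $x'=x$ up to order $2j$. With Leibniz's rule, this gives
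\[
(L-\cA)Gv=Gf+(Eg)(t,x,D)v+O\big(C_K\,\omega_N\,k_N*|\tD_Nv|\big).
\]
So Proposition \ref{P1} and \eqref{negl} control $Gv$ in $X_N$.

To recover $v_N$, let $H$ be the operator with symbol $\tilde\psi_Ne^\Phi$. By \eqref{ker} its norm on $X_N$ is at most $C_R$. In the kernel of $HG$ we replace $g(t,x',\xi)$ by $g(t,x,\xi)$. The error has an extra factor $C_K|x-x'|$. The main term has symbol $e^\Phi g\in\omega_N(\psi_N+\Sigma_0^{-1})$. Hence
\[
|HGv-\omega_Nv_N|\le C_KN^{-1}\omega_N\,k_N*|\tD_Nv| .
\]
Altogether, for $N\ge C_K$,
\begin{multline}\label{high}
\|\omega_Nv_N\|_{X_N}\le C_R\big(\|\omega_N\tD_Nv(0)\|_{L^2}+\|\omega_N\tD_Nf\|_{Y_N}\big)\\
+C_K(N^{-1}+T^{1/2})\|\omega_N\tD_Nv\|_{X_N}.
\end{multline}

\emph{Step 3: low frequencies.} Let $N<N_*$ and $T\le N_*^{-2j-1}$. We integrate $\partial_tv_N=f_N+\Delta_N(\cP-\px^{2j+1})v$ in time. Bernstein's inequality and \eqref{short} give
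\begin{align*}
\|\omega_Nv_N\|_{X_N}&\lesssim\|\omega_Nv_N\|_{L^2_xL^\infty_T}\\
&\lesssim\|\omega_Nv_N(0)\|_{L^2}+\|\omega_Nf_N\|_{Y_N}+C(K,R,N_*)\,T\|v\|_{L^\infty_TH^\omega}.
\end{align*}
We use \eqref{high} for $N\ge N_*$ and sum the squares. Taking $N_*$ large and then $T$ small, we absorb the last terms and obtain \eqref{apriori}.

\emph{Step 4: existence and dependence.} The operator $-\cP^t$, where $t$ denotes the transpose, also has the form \eqref{lin}. Its constants are $(-1)^{l+1}c_l$ and its top coefficient is $-b_{2j}$. The operator $S_K\cP$ and its transpose are bounded on $H^\omega$. So \eqref{apriori} holds for $L-\Pi\cP$ and for its transpose, after shrinking $T$. On $[-1,1]$, \eqref{prim} holds with $C_K$ in place of $C_R$. By subdividing, \eqref{apriori} holds on $[-1,1]$ with a constant $C_K$, from any initial time.

We apply this with the weights $N^{-k}$. The usual Hahn--Banach argument then solves both the equation and its transpose in $L^\infty_TH^k$, for every $k$, when $v_0\in\mathcal S$ and $f\in C([-T,T];\mathcal S)$. Uniqueness follows by duality, and so $v\in C^1([-T,T];H^\infty)$. The bounded weights $\omega_N/(1+\epsilon\omega_N)$ satisfy \eqref{w1} uniformly in $\epsilon$. Letting $\epsilon\to0$ gives \eqref{apriori} for every weight. In particular $v\in C([-T,T];\mathcal S)$. Such pairs $(v_0,f)$ are dense in $H^\omega\times Y^\omega$, because all the exponents in $Y_N$ are finite. This proves existence and the estimate.

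For such a pair and two data $\phi,\phi'$,
\[
V_{\phi'}(v_0,f)-V_\phi(v_0,f)=V_{\phi'}\big(0,\Pi(\cP_{\phi'}-\cP_\phi)V_\phi(v_0,f)\big).
\]
The coefficients of $\cP_\phi$ are continuous polynomials in $\phi$ with values in $C_b^k$, for every $k$. This gives continuity, and then complex differentiability if $\K=\C$. Both properties pass to general $(v_0,f)$ by uniform convergence.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In this section $\omega$ is an increasing weight and $\|\cdot\|$ is the norm of $X^\omega$. Implicit constants do not depend on $K$.

\medskip
\noindent\textbf{1. Multilinear estimates.}
We say that an $n$-linear Fourier multiplier $\cM$ has \emph{size} $\lambda$ at $(N_0;N_1,\dots,N_n)$ if
\[
\Delta_{N_0}\cM(f^1_{N_1},\dots,f^n_{N_n})(x)=\int\prod_if^i_{N_i}(x-x_i)\,d\pi(x_1,\dots,x_n)
\]
for a measure $\pi$ whose total variation and absolute moments are $O(\lambda)$. H\"older's inequality in weighted mixed norms then applies as for a product, with a factor $\lambda$. The definition of $d$ and a summation by parts in the $\log N_i$ show that each monomial of $P$, viewed as a multilinear map, has size
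\[
\Gamma(N_1,\dots,N_n)=(\max_iN_i)^{2j-d}\prod_iN_i^d .
\]

Let $Q$ be the symmetric bilinear form of the quadratic part of $P$, and let $Q(\xi_1,\xi_2)$ be its symbol. Write
\[
\Omega=(\xi_1+\xi_2)^{2j+1}-\xi_1^{2j+1}-\xi_2^{2j+1}=\xi_1\xi_2(\xi_1+\xi_2)\,\Omega'(\xi_1,\xi_2).
\]
The polynomial $\Omega'$ is homogeneous of degree $2j-2$ and does not vanish outside the origin. Indeed it is symmetric in $\xi_1,\xi_2,-\xi_1-\xi_2$, two of these numbers have the same sign, and in that case the binomial formula applies. Let $B$ be the bilinear operator with symbol
\[
\Big(1-\chi\big(\tfrac{\xi_1+\xi_2}K\big)\Big)\Big(1-\chi\big(\tfrac{2\xi_1}K\big)\Big)\Big(1-\chi\big(\tfrac{2\xi_2}K\big)\Big)\frac{Q(\xi_1,\xi_2)}{i^{2j+1}\Omega}.
\]
It vanishes unless $N_0,N_1,N_2\gtrsim K$. We treat the factors $\xi_1^{-1}$, $\xi_2^{-1}$, $(\xi_1+\xi_2)^{-1}$ and $1/\Omega'$ separately, each at its own scale. This shows that $B$ has size
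\begin{equation}\label{sizeB}
\min(N_1,N_2)^d/\min(N_0,N_1,N_2).
\end{equation}
Finally put $\mathcal JF=\int_0^tU(t-t')S_KF(t')\,dt'$.

\begin{lemm}\label{multi}
\begin{enumerate}
\item[(a)] If $n\ge3$ and $\cM$ has size $\lambda\Gamma$, then $\|\cM(u^1,\dots,u^n)\|_{Y^\omega}\lesssim\lambda\prod\|u^i\|$. There is an extra factor $K^{-\delta}$ if two of the $u^i$ have spectrum in $\{|\xi|\ge K\}$.
\item[(b)] $\|B(u^1,u^2)\|\lesssim K^{-1}\|u^1\|\|u^2\|$, and the same holds in $H^\omega$.
\end{enumerate}
Let now $\cM$ be a monomial of $P$, of any degree.
\begin{enumerate}
\item[(c)] The maps $B(u^1,\Pi\cM(u^2,\dots))$ and $\cM(B(u^1,u^2),u^3,\dots)$ have size $K^{-1}\Gamma$, whichever argument of $\cM$ contains $B$.
\item[(d)] $\|\mathcal J\cM(u^1,\dots,u^n)\|_{X^\omega\cap L^1_xL^\infty_T}\le C(K)T^{1/2}\prod\|u^i\|$.
\item[(e)] $\cM$ is bounded from $(H^\sigma)^n$ to $H^{d-\sigma}$, and $\|B(f,g)\|_{H^{d-\sigma}}\lesssim K^{-1}\|f\|_{H^\sigma}\|g\|_{H^{d-\sigma}}$.
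\end{enumerate}
\end{lemm}

\begin{proof}
Normalize the inputs. There is a sequence with $\sum\epsilon_N^2\lesssim1$ such that each $u=u^i$ satisfies
\[
\|\omega_Nu_N\|_{L^\infty_TL^2_x}+N^j\|\omega_Nu_N\|_{L^\infty_xL^2_T}+N^{\sigma-\kappa}\|u_N\|_{L^2_xL^\infty_T}\le\epsilon_N .
\]
In particular $\|u_N\|_{L^2_xL^\infty_T}+\|u_N\|_{L^\infty_{x,T}}\lesssim N^{-d-\delta}$. In (a), (b) and (d) we label the inputs so that $N_1\ge\dots\ge N_n$, and we put the weight on the first one. Inputs that are not mentioned are estimated in $L^\infty$.

(a) If $N_0\sim N_1$, we estimate the output in $L^1_xL^2_T$, the first input in $L^\infty_xL^2_T$, and the next two in $L^2_xL^\infty_T$. Otherwise $N_0\ll N_1\sim N_2$. We then estimate the output in $L^2_xL^1_T$, the first two inputs in $L^\infty_xL^2_T$, and the third in $L^2_xL^\infty_T$. Since $\sigma\ge d+\delta+\kappa$, the weighted $Y_{N_0}$ norm is in both cases
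\[
\lesssim\lambda\,(N_0/N_1)^\kappa\,\epsilon_{N_1}\prod_{i\ge2}N_i^{-\delta}.
\]
We sum by Schur's test. Under the additional assumption, $N_2\gtrsim K$. The sum over $N_2,\dots,N_n$ is then $O(K^{-\delta})$.

(b) In each of the three norms defining $X^\omega$, we estimate the first input in the same norm as the output. By \eqref{sizeB} the contribution is $\lesssim\min(N_0,N_2)^{-1}N_2^{-\delta}\epsilon_{N_1}$. Either $N_0\sim N_1$ or $N_2\sim N_1$, and all the frequencies are $\gtrsim K$. So the sum is $O(K^{-1})$. The proof in $H^\omega$ is the same.

(c) Let $M$ be the frequency of the inner expression. When two of the three frequencies of $B$ are fixed, the sum over the third of the reciprocal of their minimum is $O(K^{-1})$. Indeed, either the third takes $O(1)$ values, or it is comparable to the minimum. For the first map it remains to note that $N_1^d\,\Gamma(N_2,\dots)\le\Gamma(N_1,N_2,\dots)$. For the second, $M\lesssim\max(N_1,N_2)$ gives $\min(N_1,N_2)^d\,\Gamma(M,N_3,\dots)\lesssim\Gamma(N_1,N_2,N_3,\dots)$.

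(d) Only terms with $N_1\le C(K)N_2$ contribute. Let $F(x)$ be the sum of their $L^1_T$ norms. Then $|\mathcal J\cM|\le C(K)\,k_1*F$. Estimating the first two inputs in $L^2_{x,T}$, we get
\[
\|F\|_{L^1}\le C(K)\,T\sum N_1^{2j+d-2\sigma}\epsilon_{N_1}\epsilon_{N_2}.
\]
Estimating instead the first in $L^\infty_xL^2_T$, and using $\omega_1\lesssim N_1^{-d/2}\omega_{N_1}$, we get
\[
\|\omega_1F\|_{L^2}\le C(K)\,T^{1/2}\sum N_1^{j+d/2-\sigma}\epsilon_{N_1}\epsilon_{N_2}.
\]
Both sums converge by \eqref{sig}. This suffices, since the output has spectrum in $[-2K,2K]$.

(e) For $\cM$, order the frequencies as above. If $N_0\sim N_1$, the relevant factor is $N_1^{2j+d-2\sigma}\le1$. Otherwise Bernstein's inequality from $L^1$ to $L^2$ gives the summable factor $N_0^{d-\sigma+1/2}N_1^{2j+d-2\sigma}\epsilon_{N_1}\epsilon_{N_2}$. For $B(f_{N_1},g_{N_2})$ we use \eqref{sizeB} and Bernstein's inequality at the lowest frequency. The cases $N_1\ll N_2$, $N_2\ll N_1$ and $N_1\sim N_2$ give respectively the factors
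\[
N_1^{d-\sigma-1/2},\qquad N_1^{d-\sigma-1/2}(N_2/N_1)^{\sigma-1/2},\qquad N_0^{d-\sigma-1/2}.
\]
Since $d-\sigma-1/2<-1$, they sum to $O(K^{-1})$.
\end{proof}

Let $y\in C([-T,T];H^\sigma)$ have spectrum in $\{|\xi|\ge K\}$, and let $Ly\in L^\infty_TH^{d-\sigma}$. Then
\begin{equation}\label{nf}
LB(y,y)=\Pi Q(y,y)+2B(y,Ly).
\end{equation}
For $S_Ny$ this follows from the definition of $B$. Parts (b) and (e) allow us to let $N\to\infty$.

\medskip
\noindent\textbf{2. The fixed point.}
Theorem \ref{T1} will be obtained as the case $r=0$, $m=s$. We use the weight \eqref{wex} with $\theta=\|\phi\|_{H^\sigma}/\|\phi\|_{W^{s,m,r}}$, or $\theta=1$ if $\phi=0$. This device is taken from \cite{Pi}. It ensures that $\|\phi\|_{H^\omega}\lesssim\|\phi\|_{H^\sigma}\le R$.

We look for $u=w+p+y$, where $p$ has spectrum in $\{|\xi|\le2K\}$, $y$ has spectrum in $\{|\xi|\ge K\}$, and
\begin{equation}\label{sys}
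p=\mathcal JP(u),\qquad Ly=\Pi P(u),\qquad y(0)=\Pi\phi .
\end{equation}
Expand
\[
P(u)=P(w+p)+\cP y+Q(y,y)+2Q(p,y)+\mathcal R .
\]
Each term of $\mathcal R$ has degree at least three, and it contains either $p$ or two factors $y$. By \eqref{nf}, if \eqref{sys} holds then $z=y-B(y,y)$ solves $(L-\Pi\cP)z=f$, $z(0)=z_0$, where
\begin{align}
f&=\Pi\big(P(w+p)+\cP B(y,y)+2Q(p,y)+\mathcal R\big)-2B(y,\Pi P(u)),\label{force}\\
z_0&=\Pi\phi-B(\Pi\phi,\Pi\phi).\notag
\end{align}
We therefore consider the map
\[
\Psi_\phi(p,y)=\big(\mathcal JP(u),\ B(y,y)+V_\phi(z_0,f)\big)
\]
on pairs with the above spectra, normed by
\[
\|(p,y)\|_*=\|y\|+K\|p\|+K^{2j+1}\|p\|_{L^1_xL^\infty_T}.
\]
It preserves the conditions on the spectra. It preserves real functions if $\K=\R$.

Proposition \ref{P2} with $P=0$ gives $\|w\|\le C_R\|\phi\|_{H^\omega}$. The term $P(w+p)$ involves only frequencies $\lesssim K$, so it gains a factor $T$ in $L^1_TH^\omega\subset Y^\omega$. In $\Pi Q(p,y)$ the output frequency is comparable to that of $y$. H\"older's inequality in $L^1_xL^2_T$ thus gives
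\[
\|\Pi Q(p,y)\|_{Y^\omega}\lesssim K^{2j}\|p\|_{L^1_xL^\infty_T}\|y\| .
\]
Lemma \ref{multi}(a) applies to $\mathcal R$. Together with (c), it also applies to the two terms of $f$ containing $B$. Using (b) and (d) as well, we obtain on the ball $\|(p,y)\|_*\le\rho$
\[
\|(\mathcal JP(u),0)\|_*+\|B(y,y)\|+\|f\|_{Y^\omega}\le\eta\,\big(\|\phi\|_{H^\omega}+\|(p,y)\|_*\big),
\]
where
\[
\eta=C(R,\rho)K^{-\delta}+C(K,R,\rho)T^{1/2}.
\]
By multilinearity, these three expressions are also $\eta$-Lipschitz in $(p,y)$. Moreover $\|z_0\|_{H^\omega}\le C_R\|\phi\|_{H^\omega}$.

The constant $C_R$ of Proposition \ref{P2} does not depend on $K$. We may thus choose $\rho$ large in terms of $R$, then $K$ large, and then $T$ small, so that $\Psi_\phi$ is a contraction of the ball. Its fixed point satisfies
\begin{equation}\label{fix}
\|w\|+\|(p,y)\|_*\le C_R\|\phi\|_{H^\omega}.
\end{equation}

\medskip
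\noindent\textbf{3. Conclusion.}
We first check that the fixed point solves \eqref{sys}. Let $z=V_\phi(z_0,f)$. By Lemma \ref{multi}(e), $Lz\in L^\infty_TH^{d-\sigma}$. As $K$ is large, the iteration $y^{(0)}=0$, $y^{(n+1)}=z+B(y^{(n)},y^{(n)})$ converges to $y$ in $C([-T,T];H^\sigma)$. The same contraction at $t=0$ gives $y(0)=\Pi\phi$. By \eqref{nf} and (e), the $Ly^{(n)}$ are bounded in $L^\infty_TH^{d-\sigma}$. So $Ly$ belongs to this space and \eqref{nf} holds for $y$. Comparing \eqref{nf} with the equation for $z$, we see that $F=Ly-\Pi P(u)$ satisfies $F=2B(y,F)$. By (e), $F=0$. Hence $u$ solves \eqref{gen}.

We have $[p]_\ell\le\|p\|_{L^1}$. We also have $[y]_\ell\lesssim\|y\|_{L^2}$, because $y$ has a primitive in $H^1$. With \eqref{back}, this gives $u\in C([-T,T];Z^s_\ell)$. All the stated bounds now follow from \eqref{fix} and the choice of $\theta$.

To study the dependence on the data, keep $\theta$ fixed for $\phi'$ near $\phi$. By Proposition \ref{P2}, $\Psi_{\phi'}(p,y)$ is continuous in $\phi'$. The contraction is uniform, so the fixed point is continuous too. If $\K=\C$, the Picard iterates are holomorphic in $\phi'$ and converge uniformly. Their limit is then holomorphic.

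Finally, let $u\in X^\sigma_T$ be any solution with datum $\phi$, and take $\omega_N=N^\sigma$. For every $K$, the pair $(S_Ku-w,\Pi u)$ solves \eqref{sys}. By the uniqueness in Proposition \ref{P2}, it is a fixed point of $\Psi_\phi$. By Lemma \ref{multi}(d), its norm is at most $C\|u\|+1$ on a time interval that is short in terms of $K$. Given two solutions, we choose $\rho$ above both bounds, then $K$, then the time interval. The two solutions agree on this interval. By \eqref{sys} they stay in $Z^\sigma_\ell$ on $[-T,T]$, so the argument can be repeated from any time at which they agree. This proves uniqueness.\hfill$\square$

\section{Ill-posedness results}

Fix a real Schwartz function $\zeta\ne0$ with spectrum in $[-1,1]$, and put $\zeta^N(x)=\cos(Nx)\zeta(x)$. In this section $N\to\infty$ while the other parameters are fixed. By non-stationary phase, $U(t)\zeta^N$ is concentrated where
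\begin{equation}\label{packet}
x=(-1)^j(2j+1)tN^{2j}+o(N^{2j}),
\end{equation}
up to $o(1)$ in $L^2$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Fix $\rho\ge1$ and $\epsilon\in(0,1]$. We take $\phi=\phi^\flat+\phi^\sharp$ with $\phi^\sharp=\epsilon N^{-s}\zeta^N$. The function $\phi^\flat\in C_0^\infty$ is chosen below and satisfies
\begin{equation}\label{flat}
[\phi^\flat]_\ell\lesssim\rho,\qquad\|\jx^r\phi^\flat\|_{H^k}=o(1)\quad\text{for all }k .
\end{equation}

We first reduce to a linear problem. Since $s>\sigma$, we have $\theta:=\|\phi\|_{H^\sigma}=o(1)$. By \eqref{bounds}, we can apply Theorem \ref{T1} with $R\sim\rho$ a bounded number of times. This gives a solution on $[-1,1]$ with $\|u\|_{X^\omega}=O(\theta)$, where $\omega_M=M^\sigma+\theta M^s$. Decompose $u$ as in Section 4, with $K=1$ and $T=1$. The estimates proved there show that $p$ and $B(y,y)$ are $O(\theta^2)$ in $X^\omega$, and that $f$ is $O(\theta^2)$ in $Y^\omega$. They are therefore $o(1)$ in $X^s$ and $Y^s$ respectively. Also $w=U(t)S_1\phi^\flat=o(1)$ and $z_0=\phi^\sharp+o(1)$ in $H^s$. By Proposition \ref{P2}, we get $u=v+o(1)$ in $C([-1,1];H^s)$ for any smooth $v$ with
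\begin{equation}\label{app}
v(0)=\phi^\sharp+o(1)\ \text{ in }H^s,\qquad(L-\Pi\cP)v=o(1)\ \text{ in }Y^s .
\end{equation}
We will find such a $v$ with $\liminf\|v(t)\|_{H^s}\gtrsim\epsilon e^{\rho t}$. Since $\limsup\|\jx^r\phi\|_{H^s}\lesssim\epsilon$, the theorem follows by taking $\epsilon=e^{-\rho t/2}$ and $\rho\to\infty$.

\emph{The case $\ell<2j$.} Let $C_0$ be a large constant and put
\[
\phi^\flat(x)=\lambda\,\chi\Big(\frac x{2C_0N^{2j}}\Big),\qquad\lambda=\frac\rho{c_\ell(iN)^\ell}\in\K .
\]
The weighted norms in \eqref{flat} are $O(N^{j-\ell+2jr})=o(1)$. The bound on $[\phi^\flat]_\ell$ follows from $\min(|I|,N^{2j})\le N^\ell|I|^{1-\ell/2j}$.

Let $\cP_0$ be the linearization of $P$ at the constant $\lambda$. Its symbol is $\sum_l(c_l\lambda+O(|\lambda|^2))(i\xi)^l$, and $|\lambda|^2N^{2j}=o(1)$. When $\K=\R$, the odd terms are purely imaginary. So in both cases the real part of the symbol is $(\pm1)^\ell\rho+o(1)$ for $|\xi\mp N|\le1$. Hence $v=e^{t\cP_0}U(t)\phi^\sharp$ has the required growth.

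For $|x|\ge C_0N^{2j}$, non-stationary phase shows that $v$ and its derivatives are $O(|x|^{-A})$. For $|x|\le C_0N^{2j}$, the function $w-\lambda$ and its derivatives are $O(N^{-A})$, since the kernel of $U(t)S_1$ is Schwartz with integral one. Thus $(L-\Pi\cP)v=\Pi(\cP_0-\cP)v=o(1)$ in $L^\infty_TH^s$, and \eqref{app} holds.

\emph{The case $\ell=2j$.} Now $r\le1/2$. Put
\[
\phi^\flat(x)=\frac\lambda{\log N}\,\frac{\chi(x/N)-\chi(x/\sqrt N)}{|x|},\qquad\lambda=\frac{(-1)^j\,2(2j+1)\rho}{c_{2j}} .
\]
Then $\|\phi^\flat\|_{L^1}\lesssim\rho$ and $\int_0^\infty\phi^\flat=\lambda/2$. The weighted norms in \eqref{flat} are $O((\log N)^{-1/2})$. The function $w$ and its derivatives are $O(1)$ in $L^1_xL^\infty_T$ and $o(1)$ in $L^\infty$. Moreover $\|w(t)-\phi^\flat\|_{L^1}\lesssim\|\px\phi^\flat\|_{L^1}=o(1)$. Hence
\[
\Phi:=\frac1{2j+1}\int_0^xb_{2j}=\frac{c_{2j}}{2j+1}\int_0^x\phi^\flat+o(1)
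\]
uniformly, and all the derivatives of $\Phi$ are $o(1)$.

Let $v=e^\Phi U(t)\phi^\sharp$. The first condition in \eqref{app} holds because $\Phi=0$ at $x=0$. The terms of order $2j$ cancel in
\[
(L-\cP)v=e^\Phi\Big(\partial_t\Phi+\sum_{l<2j}e_l\px^l\Big)U(t)\phi^\sharp .
\]
Here the $e_l$ are polynomials in $w$ and its derivatives without constant term, so they are $O(1)$ in $L^1_xL^\infty_T$. By Lemma \ref{free}, the right-hand side is $o(N^{-s})$ in $Y_N$. All the coefficients have bounded derivatives. So the components of this expression, of $v$ and of $\cP v$ at frequencies $M\not\sim N$ are $O((MN)^{-A})$ in $L^\infty_TL^2_x$. This proves \eqref{app}. In the region \eqref{packet} we have $\Phi=\rho+o(1)$. Hence $\liminf\|v(t)\|_{H^s}\gtrsim\epsilon e^\rho\ge\epsilon e^{\rho t}$.

For the last assertion of the theorem, take $r=(\ell'-j)/2j$ and use $W^{s,s,r}\subset Z^s_{\ell'}$.\hfill$\square$

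\medskip
\noindent\textbf{Proof of Theorem \ref{T4}.}
We use Theorems \ref{T1} and \ref{T2} with $\K=\C$ and $\ell=2j$. The flow is holomorphic and bounded near the origin, and its derivative there is $U(t)$. By Cauchy's inequality, data of norm $O(\epsilon)$ give $u=U(t)\phi+O(\epsilon^2)$ in the same space.

(a) Let $\phi=\epsilon N^{-j}\zeta^N$. It is $O(\epsilon)$ in $Z^j_{2j}$ and $o(1)$ in $Z^s_{2j}$. After integration by parts, $\int P(u)\,dx$ is a bounded quadratic form on $H^j$ with principal part $(-1)^j\mu\int(\px^ju)^2$. Since $U(t)\phi$ is real and $\int\phi=0$,
\[
\int u(t)\,dx=\int_0^t\!\!\int P(u)\,dx\,dt'=t\Big(\tfrac12(-1)^j\mu\,\epsilon^2\|\zeta\|_{L^2}^2+O(\epsilon^3)+o(1)\Big).
\]
For a small fixed $\epsilon$ this stays away from zero. It remains to note that $[u(t)]_{2j}\ge|\int u(t)\,dx|$.

(b) Let $\phi=\epsilon N^{-2jr}\zeta^N$. It is $O(\epsilon)$ in $W^{2jr,0,r}$, where Theorem \ref{T2} applies, and it is $o(1)$ in $W^{s,0,r}$. By \eqref{packet},
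\[
\liminf\|\jx^ru(t)\|_{L^2}\ge c\,\epsilon t^r-C\epsilon^2,
\]
which is positive for small $\epsilon$.

(c) We use the example familiar from the modified KdV equation \cite{Bo}. The cubic term of the flow is
\[
\int_0^tU(t-t')\big(\px^{2j}U(t')\phi\big)^3dt' .
\]
Take $\widehat\phi=N^{-s}\lambda^{-1/2}1_{\{||\xi|-N|\le\lambda\}}$ with $\lambda=\epsilon N^{1/2-j}$, so that $\|\phi\|_{H^s}\sim1$. An output frequency with $|\xi-N|\le\lambda$ comes from two inputs near $N$ and one near $-N$. For these, Taylor's formula gives
\[
\xi^{2j+1}-\xi_1^{2j+1}-\xi_2^{2j+1}-\xi_3^{2j+1}=O(N^{2j-1}\lambda^2)=O(\epsilon^2).
\]
So there is no cancellation when $\epsilon$ is small. The $H^s$ norm of the cubic term is then $\gtrsim tN^{6j-2s}\lambda=t\epsilon N^{5j+1/2-2s}$, which is unbounded for $s<(10j+1)/4$.\hfill$\square$

\end{document}
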